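\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\vc}{vc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Fluctuations of clustering and cliques]{Fluctuations of clustering and cliques in a preferential attachment random graph with edge-steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the preferential attachment graph in which each step adds a vertex with probability $p\in(0,1)$, and otherwise adds an edge between existing vertices. Alves, Ribeiro and Sanchis found the polynomial orders of its \textit{global clustering coefficient} and \textit{clique number}. We prove a joint central limit theorem for these two quantities, for every $p$. We also find the exact rate at which the rescaled clustering coefficient approaches its random limit. This rate has a transition at $p=2-\sqrt2$. The normalized error has a non-zero almost sure limit for every $p$ except $p=2/3$, where it is of smaller order and asymptotically Gaussian.
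\end{abstract}

\maketitle

\section{Introduction}

Many observed networks have both heavy-tailed degrees and densely connected groups of vertices. The preferential attachment rule of Barab\'asi and Albert \cite{BA} accounts for the first feature, but it creates few triangles and no large cliques. The picture changes if old vertices may keep connecting to each other, as in the model of Cooper and Frieze \cite{CF}.

For a basic instance of that model, Alves, Ribeiro and Sanchis \cite{ARS} determined the global clustering coefficient and the clique number at time $t$ up to factors $t^{o(1)}$. Here we describe both quantities down to the scale of their Gaussian fluctuations.

\subsection{The dynamic with edge-steps}
Fix $p\in(0,1)$ and i.i.d.\ Bernoulli$(p)$ variables $(Z_t)_{t\ge2}$. The graph $G_1$ is a single vertex with a loop. We obtain $G_t$ from $G_{t-1}$ by one of two operations, in which vertices of $G_{t-1}$ are drawn with probability proportional to their degree.
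\begin{itemize}
\item \textit{Vertex-step} ($Z_t=1$): draw one vertex and join it to a new vertex.
\item \textit{Edge-step} ($Z_t=0$): draw two vertices independently and join them. Loops and parallel edges are kept.
\end{itemize}
We label each vertex by its birth time. Let $d_t(i)$ be the degree of $i$ in $G_t$, with $d_t(i)=0$ if there is no such vertex. Throughout,
\[
q=1-p,\qquad c=1-\frac p2,\qquad \beta=\frac1c,\qquad \alpha=\frac{1-p}{2-p},\qquad \kappa=p\,\Gamma(1+\beta),
\]
\[
u_t=t^q/2,\qquad n=n_t=u_t^{\beta/2}=2^{-\beta/2}t^{\alpha}.
\]
Note that $2c-1=q$ and $u_t=n^{2c}$. We will see that the \textit{limiting degrees} $\xi_i=\lim_t d_t(i)/t^c$ exist and that $M_r=\sum_i\xi_i^r\in(0,\infty)$ for $r>\beta$, almost surely.

\subsection{Clustering coefficient}
Let $\cT(G)$ and $\cC(G)$ be the numbers of triangles and of \textit{cherries} (paths of length two) in the simple graph underlying $G$. The global clustering coefficient is $\tau(G)=3\cT(G)/\cC(G)$.

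For preferential attachment without edge-steps, its mean was computed in \cite{BR,EN}, and limit laws for triangle counts were obtained in \cite{DT}. For the erased configuration model and for rank-one graphs, \cite{HHLS} gives first-order limit laws for $\tau$. For the present model, the main theorem of \cite{ARS} states that with high probability
\[
\tau(G_t)=t^{-\gamma+o(1)},\qquad \gamma=2-p-3\alpha.
\]
Results of the same precision were proved in \cite{ARS24} when the probability of a vertex-step tends to zero.

To state our theorems, put $g(x)=1-\exp(-x^{-c})$, $a=p\pi\beta/|\sin\pi\beta|$ and
\[
h(z)=\frac{\kappa^2}2\int_0^\infty\!\!\int_0^\infty g(zx)g(zy)g(xy)\,dx\,dy,\qquad
\Psi(x)=p\int_0^1\frac{x\,dv}{v^c+x(1-v^q)}.
\]
Let $A=\frac\kappa3\int_0^\infty h(z)\,dz$ and $B=(a\beta)^2/2$. Up to normalization, $A$ is the triple integral that appears in \cite{HHLS}. For $p>1/2$ we will show that
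\begin{equation}\label{eq:Xi}
\Xi=\lim_{s\to\infty}\Big(\sum_{i\le s}\xi_i^{p\beta}-\frac pq\,\Gamma(1+p\beta)\,s^q\Big)
\end{equation}
exists almost surely. For $p\le1/2$ we set $\Xi=0$. Our centering is the following explicit function of the limiting degrees:
\[
\widehat\tau_t=\frac{6\,(An^3+B\,\Xi\,n^{2+p})}{t^2\sum_{i\ge1}\Psi(\xi_it^{-p/2}/2)^2}.
\]

\begin{theorem}[Fluctuations of the clustering coefficient]\label{thm:clt}
Let $v_t=\sqrt n$ if $p\neq1/2$, and $v_t=\sqrt{n/\log n}$ if $p=1/2$. For every $p\in(0,1)$,
\[
v_t\Big(\frac{\tau(G_t)}{\widehat\tau_t}-1\Big)\Longrightarrow\mathcal N(0,\sigma^2),
\]
where the constant $\sigma^2\in(0,\infty)$ is given in \eqref{eq:sigma}.
\end{theorem}

The next theorem gives the exact size of the error made in replacing $\tau(G_t)$ by a pure power of $t$.

\begin{theorem}[Exact rate of convergence]\label{thm:rate}
Let $\tau_\infty=6\cdot2^{-3\beta/2}A/M_2$, $p_*=2-\sqrt2$ and
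\[
\rho=\frac{\min\{p^2,\,2(1-p)^2\}}{4-2p}.
\]
If $p\neq2/3$, then almost surely
\[
t^{\rho}\Big(\frac{t^\gamma\tau(G_t)}{\tau_\infty}-1\Big)\longrightarrow
\Lambda:=\one\{p\le p_*\}\,2^{1-\beta}a\,\frac{M_{1+\beta}}{M_2}+\one\{p\ge p_*\}\,2^\alpha\frac BA\,\Xi,
\]
and $\Lambda\neq0$ almost surely. If $p=2/3$, then $\Xi=0$ almost surely and
\[
t^{1/8}\Big(\frac{t^\gamma\tau(G_t)}{\tau_\infty}-1\Big)\Longrightarrow\mathcal N(0,2^{3/4}\sigma^2).
\]
\end{theorem}

The first term of $\Lambda$ comes from parallel edges at the oldest vertices, which reduce the number of cherries. The second arises because an old vertex $i$ lies in about $B\xi_i^{p\beta}n^{2+p}$ triangles. At $p=2/3$ this number is proportional to the degree of $i$. The total degree is deterministic, so the correction cancels and the exponent jumps from $1/12$ to $1/8$.

\subsection{Clique number}
Write $\omega(G)$ for the order of a largest complete subgraph of $G$. The bounds $t^{\alpha-\e}\le\omega(G_t)\le t^\alpha\log^3t$ hold with high probability, by \cite{ARS17} and \cite{ARS}. C.~and U.~De Ambroggio \cite{DD} raised the lower bound to $t^\alpha(\log t)^{-1/(2-p)}$, up to an arbitrarily slowly diverging factor, and asked for the exact order. For a rank-one graph with i.i.d.\ power-law weights, the first-order asymptotics are due to Janson, \L uczak and Norros \cite{JLN}. Set
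\[
z_t=\frac{n}{(\log n)^{1/(2-p)}},\qquad \psi(u)=\frac p{2u}\int_0^uv^ce^{-v^c}dv.
\]

\begin{theorem}[Fluctuations of the clique number]\label{thm:clique}
For every $p\in(0,1)$, any median of $\omega(G_t)$ satisfies $\med\omega(G_t)\sim\kappa z_t$, and
\[
\frac{\omega(G_t)-\med\omega(G_t)}{\sqrt{\kappa z_t}}\Longrightarrow\mathcal N(0,\varsigma^2),
\]
where
\[
\varsigma^2=1-\frac1\kappa\int_0^\infty\Big[\big(pe^{-u^c}+q\psi(u)\big)^2+\psi(u)^2\Big]du\in(0,1).
\]
This convergence holds jointly with that of Theorem \ref{thm:clt}, and the two limits are independent.
\end{theorem}

Thus the clique number fluctuates strictly less than a Poisson variable of the same size. We identify the median only to first order.

\subsection{Organization}
In Section \ref{sec:deg} we couple the graph with one whose edges are conditionally independent, and we study the limiting degrees. Sections \ref{sec:cherries}, \ref{sec:tri} and \ref{sec:cliques} treat cherries, triangles and cliques. The three theorems are deduced in Section \ref{sec:main}.

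We write $\|\cdot\|_k$ for the $L^k(\Pd)$ norm. Constants $C$ may change from line to line. In almost sure statements they may be random, as may the constants in $O(\cdot)$. The letter $\delta$ denotes a small positive constant depending only on $p$.

\section{Estimates for the limiting degrees}\label{sec:deg}

Fix $\mu$ with
\begin{equation}\label{eq:mu}
\max\Big\{\frac\beta4,\,1-\frac1{2p}\Big\}<\mu<\frac12.
\end{equation}
Let $T$ range over the powers of two, and put $m_T=\lceil n_T^\mu\rceil$. We write $X\lesssim X'$ if almost surely, for every $\e>0$ and all large $T$, we have $X\le T^\e X'$, uniformly in $t\in(T/2,T]$ and in all indices up to $T$. By Markov's inequality and Borel--Cantelli, a non-negative variable $X_T$ indexed by $T$ alone satisfies $X_T\lesssim\Ed[X_T\mid\mathcal H_T]$, for any $\sigma$-fields $\mathcal H_T$.

\subsection{Coupling with a sequential model}
Number the half-edges so that step $t$ creates $2t-1$ and $2t$. The \textit{owner} of a half-edge is the vertex it is attached to. For $t\ge2$, give these two half-edges independent uniform parents in $\{1,\dots,2t-2\}$. Each takes the owner of its parent, except that $2t$ belongs to the new vertex when $Z_t=1$. This constructs $(G_t)$.

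Let $J_t$ be independent Bernoulli$(1/(2t-1))$ variables, and call $t$ \textit{exceptional} if $Z_t=0$ and $J_t=1$. For $m\in\N$, define $(G_t^m)$ by changing the parent of $2t$ to $2t-1$ at each exceptional time $t>m$. Then $G_m^m=G_m$. After time $m$, the process $G^m$ draws endpoints one at a time and updates the degrees after each draw. We put $G^\infty=G$.

\begin{lemma}\label{lem:deg}
For $m\in\N\cup\{\infty\}$ the limits $\xi_i^m=\lim_td_t^m(i)/t^c$ exist almost surely, and $\|\sup_td^m_t(i)/t^c\|_k\le C_ki^{-c}$ for every $k$, uniformly in $m$. Moreover, $\sum_{i\le s}\xi_i-2s^{p/2}\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Given the past, a vertex of degree $d$ at time $t$ gains $X\in\{0,1,2\}$ half-edges in the next step, where $\Ed X=cd/t$ and $\Pd(X=2)\le d(d+1)/t^2$. Hence $d^m_t(i)/\phi(t)$, $t\ge i$, is a martingale, where $\phi(t)=\Gamma(t+c)/\Gamma(t)=t^c(1+O(1/t))$. For $r(d)=d(d+1)\cdots(d+k-1)$,
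\[
\Ed\,r(d+X)=r(d)\Big(1+\frac kd\,\Ed X+\frac{k(k-1)}{d(d+1)}\Pd(X=2)\Big)\le r(d)\Big(1+\frac{kc}t+\frac{k^2}{t^2}\Big).
\]
Iteration and Doob's inequality give the moment bound.

The martingale $\sum_{i\le s}d_t(i)/\phi(t)$, $t\ge s$, starts at $2s/\phi(s)=2s^{p/2}+o(1)$. Its increment at time $t$ has variance at most $Cs^{1-c}t^{-1-c}$, and these variances sum to $O(s^{-q})$.
\end{proof}

By Borel--Cantelli, for each $\e>0$, almost surely
\begin{equation}\label{eq:degas}
d_s(i)\vee d^1_s(i)\le Ci^\e(s/i)^c\quad\text{for all }i,s.
\end{equation}
Likewise $d_s^m(i)\lesssim(s/i)^c$ and $\xi_i^m\lesssim i^{-c}$ for $m=m_T$.

Let $D_s^m$ be the set of owners, in $G$ and in $G^m$, of the half-edges $2r$ with $r\in(m,s]$ exceptional. Put $D^m=\bigcup_sD^m_s$. Suppose that a half-edge created by time $s$ has different owners in the two processes. Following its parents back to the first one that was changed shows that both owners lie in $D^m_s$. Therefore
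\begin{equation}\label{eq:couple}
G_t\setminus D^m_s=G_t^m\setminus D^m_s\quad(t\le s),\qquad \xi_i=\xi_i^m\quad(i\notin D^m).
\end{equation}

\begin{lemma}\label{lem:bad}
Almost surely $|D^1\cap[1,s]|=O(\log s)$. For $m=m_T$ we have $|D^m\cap[1,T]|\lesssim1$ and $m\lesssim\min D^m$.
\end{lemma}

\begin{proof}
Fix $\e\in(0,1/2]$. Given that $r$ is exceptional, the two owners of $2r$ are degree-biased vertices of $G_{r-1}$ and $G^m_{r-1}$. By Lemma \ref{lem:deg}, the probability that $r>m$ is exceptional and one of these owners is at most $r^{1-\e}$ is $O(r^{-1-\e p/2})$. For $m=1$ there are thus finitely many such $r$. For $m=m_T$ there are none once $T$ is large, since $\sum_Tm_T^{-\e p/2}<\infty$. It remains to note that the number of exceptional times up to $s^2$ is almost surely $O(\log s)$.
\end{proof}

\subsection{Conditional independence}
The next lemma is the P\'olya urn representation of \cite{BBCS}, in the form given by Bloem-Reddy and Orbanz \cite{BO} for general arrival times. We include a proof because we start from $G_m$ and need the normalization. From now on, $Y$ is a variable that equals $0$ with probability $q$ and is otherwise standard exponential.

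\begin{lemma}\label{lem:urn}
Let $m\in\N$, $S_s=\sum_{i\le s}\xi_i^m$ and $\cW=\sigma(G_m,(Z_s),(\xi^m_i))$. Given $\cW$, the endpoints drawn by $G^m$ at times $s>m$ are independent, and each equals $i<s$ with probability $\xi^m_i/S_{s-1}$. There are i.i.d.\ copies $(Y_s)_{s>m}$ of $Y$, with $Z_s=\one\{Y_s>0\}$, such that
\begin{equation}\label{eq:stick}
\xi^m_s=S_s\big(1-e^{-Y_s/(2s-1)}\big)\quad(s>m),\qquad S_s=2s^{p/2}e^{-R_s+O(1/s)}\quad(s\ge m).
\end{equation}
Here $R_s=\sum_{r>s}(Y_r-p)/(2r-1)$, and the term $O(1/s)$ is deterministic.
\end{lemma}

\begin{proof}
Condition on $G_m$ and $(Z_s)$. To draw an endpoint, offer it to the vertices from the youngest to the oldest. Vertex $j$ accepts with probability equal to its share of the total degree of $[1,j]$. The answers of the different vertices are generated by independent P\'olya urns, and for $j>m$ the urn starts with $1$ and $2j-1$ balls. By de Finetti's theorem, the answers are independent coin tosses given independent Beta parameters. For $j>m$ the parameter is Beta$(1,2j-1)$, and we write it as $1-e^{-Y_j/(2j-1)}$. We put $Y_j=0$ if $Z_j=0$.

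Choose weights $w_j$ such that $w_j/\sum_{i\le j}w_i$ is the parameter of $j$. Endpoints are then drawn independently, proportionally to these weights. The series $R_s$ converges, so we can fix the free multiplicative constant by requiring $\sum_{i\le s}w_i\sim2s^{p/2}$. This gives \eqref{eq:stick} for the weights. Finally, the law of large numbers gives $d_t^m(i)\sim w_i\sum_{s\le t}(2-p)/(2s^{p/2})\sim w_it^c$, so $w_i=\xi_i^m$.
\end{proof}

Rosenthal's inequality gives $\|R_s\|_k\le C_ks^{-1/2}$. Hence, for $m=m_T$ and $j>m$,
\begin{equation}\label{eq:relerr}
\xi_j^m=j^{-c}Y_j(1+e_j),\qquad S_{j-1}=2j^{p/2}(1+e_j'),\qquad |e_j|+|e'_j|\lesssim j^{-1/2}.
\end{equation}

We realize the edge-steps by the Poissonization commonly used for edge exchangeable graphs (see \cite{J}). Given $\cW$, take independent Poisson processes $\Pi_{ij}$ on $(0,\infty)$, of rate $\xi_i^m\xi_j^m$ for $i<j$ and $(\xi_i^m)^2/2$ for $i=j$. Put $\Theta_s=0$ for $s\le m$. At a vertex-step $s>m$, put $\Theta_s=\Theta_{s-1}$. At an edge-step $s>m$, let $\Theta_s$ be the first point after $\Theta_{s-1}$ of the processes with $i\le j<s$, and add the corresponding edge. By Lemma \ref{lem:urn} this gives the correct law, so on an enlarged probability space we may assume that $G^m$ arises in this way. Then
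\begin{equation}\label{eq:poisson}
\text{an edge-step in $(m,t]$ joins $i<j$}\iff\Pi_{ij}\cap(\Theta_j,\Theta_t]\ne\emptyset.
\end{equation}
Given $\cW$, the vertex-steps are independent of the $\Pi_{ij}$.

We have $\Theta_s=\sum_{m<r\le s}2(1-Z_r)E_r/S_r^2$, with i.i.d.\ standard exponentials $E_r$ independent of $\cW$. Let $m\in\{1,m_T\}$. Then $|2/S_r^2-r^{-p}/2|\lesssim r^{-p-1/2}$, and Rosenthal's inequality gives $|\Theta_s-u_s|\lesssim m^q+T^{1/2-p}$. Since $n^q=u_t/n$ and $\alpha<1/2$, we obtain
\begin{equation}\label{eq:clock}
|\Theta_s-u_s|\lesssim u_t/n,\qquad \Theta_s\lesssim s^q\qquad(s\le T).
\end{equation}
The second bound uses only $E_r\lesssim1$.

\subsection{The number of large limiting degrees}
For $z>0$ and $s\in\N\cup\{\infty\}$, let
\[
\Delta_s(z)=\#\{i\le s:\xi_i>z^{-c}\}-p\int_0^se^{-(v/z)^c}dv.
\]
Thus $\Delta(z):=\Delta_\infty(z)=\#\{i:\xi_i>z^{-c}\}-\kappa z$. With the variables $Y_s$ that belong to $m=1$, define
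\[
\zeta(u,y)=\one\{y>u^c\}-pe^{-u^c}-(y-p)\psi(u),\qquad W(z)=\sum_{s\ge2}\zeta(s/z,Y_s).
\]
The summands are independent and centered, and
\begin{equation}\label{eq:zeta}
\|\zeta(u,Y)\|_3\le C\min\{1,1/u\},\qquad \|W(z)\|_2\le C\min\{z,z^{1/2}\}.
\end{equation}

\begin{proposition}\label{prop:count}
The following statements hold for $(\xi_i)$, and also with $(\xi_i^1)$ in its place.
\begin{itemize}
\item[(a)] For $\e\in(0,1/2)$, almost surely $|\Delta_s(z)|\le C\min\{z,z^{1/2+\e}\}$ for all $s$ and $z$.
\item[(b)] $|\Delta(z)-W(z)|\le(C+X(z))\min\{z,z^{1/4}\}$, where $C$ is almost surely finite, $X(z)\ge0$ and $\sup_z\Ed X(z)<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
For $z\le1$ both claims follow from \eqref{eq:zeta} and the fact that the limiting degrees tend to zero. Let $z\ge1$. By \eqref{eq:degas}, \eqref{eq:couple} and Lemma \ref{lem:bad}, the counts for $\xi$ and $\xi^1$ differ by $O(\log2z)$. So it suffices to treat $\xi^1$.

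For $s\ge2$, let $\cG_s=\sigma(Y_r:r>s)$, $y_s=(s/z)^c$, $I_s=\one\{\xi^1_s>z^{-c}\}$ and $I_s'=\one\{Y_s>y_s\}$. By \eqref{eq:stick},
\begin{equation}\label{eq:tail}
P_s:=\Ed[I_s\mid\cG_s]=p\Big(1-\frac{b_sy_s}{2s-1}\Big)_+^{2s-1},\qquad b_s=\frac{2s-1}{s^cS_s}=e^{R_s+O(1/s)}.
\end{equation}
On $\{|R_s|\le1\}$ we use $0\le e^{-x}-(1-x/k)_+^k\le x^2e^{-x}/k$ and Taylor's formula. The probability of the complement decays faster than any power of $s$. Hence
\begin{equation}\label{eq:taylor}
\|P_s-pe^{-y_s}(1-y_sR_s)\|_k\le C_k\big(s^{-1}e^{-y_s/C}+s^{-2}\big).
\end{equation}
In particular, $\sum_s\|P_s-pe^{-y_s}\|_k\le C_k\sqrt z$.

The variables $I_i-P_i$ are bounded martingale differences in reverse time. By Azuma's inequality, $\|\Delta_s(z)\|_k\le C_kz^{(1+\e)/2}$ for $s\le z^{1+\e}$. By \eqref{eq:degas}, $I_i=0$ for all $i>z^{1+\e}$ once $z$ is large. A union bound and Borel--Cantelli now give (a) for integer $z$. The two terms of $\Delta_s$ are monotone in $z$ and the second is $\kappa$-Lipschitz, so (a) holds for all $z$.

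Both $I_s$ and $I_s'$ indicate that $Y_s$ exceeds a $\cG_s$-measurable threshold. So $\Ed|I_s-I_s'|=\Ed|P_s-pe^{-y_s}|$, and orthogonality gives
\[
\Big\|\sum_s\big(I_s-I_s'-P_s+pe^{-y_s}\big)\Big\|_2\le Cz^{1/4}.
\]
By \eqref{eq:taylor}, up to an error $O(\log 2z)$ in $L^2$, the sum $\sum_s(P_s-pe^{-y_s})$ equals
\[
-\sum_{r\ge2}\frac{Y_r-p}{2r-1}\sum_{2\le s<r}py_se^{-y_s}=-\sum_{r\ge2}(Y_r-p)\big(\psi(r/z)+O(1/r)\big).
\]
Since $\sum_spe^{-y_s}=\kappa z+O(1)$, this proves (b).
\end{proof}

The expression inside the limit in \eqref{eq:Xi} equals $p\int_0^\infty z^{-p-1}\Delta_s(z)\,dz$. For $p>1/2$, part (a) and dominated convergence show that the limit exists and that
\begin{equation}\label{eq:Xiint}
\Xi=p\int_0^\infty z^{-p-1}\Delta(z)\,dz.
\end{equation}

\section{The number of cherries}\label{sec:cherries}

In this section and the next, $m=m_T$ and $\pi_{ij}=\min\{1,(n^2/ij)^c\}$. Splitting the sums at $j=n^2/i$ and using $1/2<c<1$, we get
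\begin{equation}\label{eq:pisum}
\sum_{j\ge1}\pi_{ij}j^{-1/2}\le Cni^{-1/2},\qquad\sum_{j\ge1}\pi_{ij}j^{-c}\le C(n^2/i)^{1-c}.
\end{equation}

\begin{proposition}\label{prop:cherries}
Almost surely,
\[
2\,\cC(G_t)=t^2\sum_{i\ge1}\Psi(\xi_it^{-p/2}/2)^2+O(t^{2c}n^{-1/2-\delta}),
\]
and
\begin{equation}\label{eq:Psiexp}
t^2\sum_{i\ge1}\Psi(\xi_it^{-p/2}/2)^2=t^{2c}\Big(M_2-\big(2^{1-\beta}aM_{1+\beta}+o(1)\big)t^{-p^2/(4-2p)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
2x-\Psi(x)=p\int_0^1\frac{x^2(1-v^q)\,dv}{v^c(v^c+x(1-v^q))},\qquad p\int_0^\infty\frac{dw}{w^c(w^c+1)}=a.
\]
The substitution $v=x^\beta w$ shows that $0\le2x-\Psi(x)\le ax^\beta$ and that $2x-\Psi(x)\sim ax^\beta$ as $x\downarrow0$. Dominated convergence gives \eqref{eq:Psiexp}.

Let $\hat d_t^m(i)$ be the number of neighbors of $i$ in $G_t^m$, other than $i$. We claim that for $i\le t$,
\begin{equation}\label{eq:neigh}
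\big|\hat d^m_t(i)-t\Psi(\xi^m_it^{-p/2}/2)\big|\lesssim(t/i)^{c/2}+(t/i)^c/n+ni^{-1/2}+m.
\end{equation}
Write $x=\xi_i^m$. At a cost of $m+1$, we count only neighbors $j>m$ and ignore the edge created at the birth of $i$. Such a $j$ is counted if it chose $i$ at birth, or if the Poisson process of the pair has a point in $(\Theta_{i\vee j},\Theta_t]$.

Let $\eta=T^\e u_t/n$. By \eqref{eq:clock}, this interval eventually lies between the deterministic intervals $(u_{i\vee j}\pm\eta,u_t\mp\eta]$. So the count lies between two sums of indicators that are independent given $\cW$. Their conditional means are $\lesssim(t/i)^c$, and by Bernstein's inequality they deviate from these means by $\lesssim(t/i)^{c/2}$. Setting $\eta=0$ changes the means by at most $2\eta xS_t\lesssim T^\e(t/i)^c/n$. The mean for $\eta=0$ is
\[
\sum_{m<j\le t}\Big[1-\Big(1-\frac{Z_jx}{S_{j-1}}\Big)e^{-x\xi_j^m(u_t-u_j)}\Big],
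\]
up to an error from the terms $j\le i$ that is $\lesssim1+\sum_{j\le i}x(\xi^m_ju_i+j^{-p/2})\lesssim1$. By \eqref{eq:relerr} and \eqref{eq:pisum}, at a further cost $\lesssim\sum_j\pi_{ij}j^{-1/2}\lesssim ni^{-1/2}$, we may replace this sum by
\[
\Phi(x)=\sum_{m<j\le t}\Big[1-(1-Z_jxj^{-c}u_j)\,e^{-xj^{-c}Y_j(u_t-u_j)}\Big].
\]

For deterministic $x$, the terms of $\Phi(x)$ are independent and lie in $[0,1+x]$. The $j$-th term has mean $pxu_t/(j^c+x(u_t-u_j))$. As a function of real $j\in(0,t]$, this has at most two intervals of monotonicity, is at most $1+xj^{-p/2}$, and has integral $t\Psi(xt^{-p/2}/2)$. Hence
\[
\Ed\Phi(x)=t\Psi(xt^{-p/2}/2)+O(m(1+x)).
\]
Apply Bernstein's inequality on a grid of mesh $T^{-3}$ in $[0,T^\e]$. On this interval both $\Phi$ and $t\Psi(\cdot\,t^{-p/2}/2)$ have Lipschitz constant $\lesssim T^2$, for small $\e$. We get
\[
|\Phi(x)-t\Psi(xt^{-p/2}/2)|\lesssim T^\e\big((xt^c)^{1/2}+m\big)
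\]
simultaneously for all such $x$, and in particular for $x=\xi_i^m$. As $\e$ is arbitrary, \eqref{eq:neigh} follows.

By \eqref{eq:couple} and Lemma \ref{lem:bad}, the bound \eqref{eq:neigh} also holds for $G_t$ and $\xi_i$ when $i\notin D^m$. For every $i\le t$, both terms on its left side are $\lesssim(t/i)^c$. We now compare their sums of squares. The indices in $D^m\cap[1,t]$ contribute $\lesssim(t/m)^{2c}$. The indices $i>t$ contribute $\lesssim t$, as does the linear term in $2\cC(G_t)=\sum_i\hat d_t(i)^2-\sum_i\hat d_t(i)$. The total error, divided by $t^{2c}$, is therefore
\[
\lesssim t^{-c/2}+n^{-1}+nt^{-c}+mt^{-q}+m^{-2c}.
\]
The first three terms are $O(1/n)$, because $\alpha=1-1/(2c)\le c/2$. The last two are $O(n^{-1/2-\delta})$ by \eqref{eq:mu}.
\end{proof}

\section{The number of triangles}\label{sec:tri}

We first replace the triangle count by a function of the limiting degrees. We then linearize this function and apply Proposition \ref{prop:count}.

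\subsection{Reduction to the limiting degrees}
Let
\[
U(u)=\sum_{i<j<k}(1-e^{-u\xi_i\xi_j})(1-e^{-u\xi_i\xi_k})(1-e^{-u\xi_j\xi_k}).
\]

\begin{lemma}\label{lem:U}
Almost surely $\cT(G_t)=U(u_t)+O(n^{5/2-\delta})$.
\end{lemma}

\begin{proof}
Bounding $\pi_{jk}$ by $(n^2/jk)^c$ and using \eqref{eq:pisum}, we get
\begin{equation}\label{eq:codeg}
\sum_k\pi_{ik}\pi_{jk}\le Cn^2i^{c-1}j^{-c},\qquad\sum_{j,k}\pi_{ij}\pi_{ik}\pi_{jk}\le Cn^2(n/i)^p.
\end{equation}

\emph{Step 1: passing to $G^m$.} Let $\mathcal E$ be the event that $d_s(i)\vee d_s^m(i)\le T^\e(s/i)^c$ for all $i,s\le T$. It holds for all large $T$. Suppose that these bounds hold before time $s$, and condition on the past. In either process, step $s$ joins $j<k$ with probability at most
\[
CT^{2\e}\big((jk)^{-c}s^{-p}+\one\{s=k\}j^{-c}k^{c-1}\big).
\]
The sum of this over $s\le T$ is at most $CT^{2\e}(n^2/jk)^c$. Step $s>i$ puts $i$ into $D_T^m$ with probability at most $CT^\e s^{-2}(s/i)^c$, and the sum of this over $s$ is at most $CT^\e/i$. The probability that step $s$ does both is at most $1/i$ times the displayed bound. Indeed, $J_s$ is independent of $G$, and in $G^m$ such a step creates a loop.

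Now sum over the times at which these events occur and condition successively, ignoring pairs with $\pi=1$. In either process,
\[
\Pd\big(\mathcal E,\ i\in D_T^m,\ ijk\text{ is a triangle at time }T\big)\le CT^{7\e}i^{-1}\pi_{ij}\pi_{ik}\pi_{jk}.
\]
By Lemma \ref{lem:bad} we need only sum over $i\ge m^{1-\e}$. Then \eqref{eq:couple} and \eqref{eq:codeg} give
\[
|\cT(G_t)-\cT(G_t^m)|\lesssim n^2(n/m)^p.
\]

\emph{Step 2: passing to independent edges.} Let $H(u)$ be the graph on $[1,T]$ that joins $i<j$ when $\Pi_{ij}$ meets $(0,u]$. Let $H^+$ be the union of $H(2u_T)$, $G_m$ and the edges of $G^m_T$ made by vertex-steps after time $m$. Call an edge $ij$ of $H^+$, with $i<j$, \textit{irregular} if it is of one of the last two kinds, or if $\Pi_{ij}$ meets $(0,T^\e j^q]$. By \eqref{eq:poisson} and \eqref{eq:clock}, for large $T$ the graph $H(\Theta_t)$ and the simple graph underlying $G_t^m$ are subgraphs of $H^+$ that differ only in irregular edges.

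Given $\cW$, the pair $ij$ is in $H^+$ with probability $\lesssim\pi_{ij}$. It is an irregular edge outside $G_m$ with probability $\lesssim T^\e i^{-c}j^{c-1}$. These bounds multiply over distinct pairs, because the underlying events are independent or mutually exclusive. By \eqref{eq:codeg}, the number of triangles of $H^+$ with an irregular edge is
\[
\lesssim mn^2+T^\e\sum_{i<j\le T}i^{-c}j^{c-1}\,n^2i^{c-1}j^{-c}\lesssim mn^2,
\]
if $\e$ is small.

\emph{Step 3: concentration.} Let $U^*(u)=\Ed[\cT(H(u))\mid\cW]$. This is the sum $U(u)$ for the weights $(\xi_i^m)_{i\le T}$. Since $i^{c-1}j^{-c}\le(ij)^{-1/2}$ for $i<j$, \eqref{eq:pisum} and \eqref{eq:codeg} give $U^*(2u_T)\lesssim n^3$. Triangles without a common edge are conditionally independent. So for $u\le2u_T$,
\[
\Var(\cT(H(u))\mid\cW)\lesssim n^3+\sum_{i<j\le T}(n^2i^{c-1}j^{-c})^2\lesssim n^4.
\]
Take $\lceil n_T^{2/3}\rceil$ equally spaced points in $[u_T/4,2u_T]$. The sum of the squared deviations $(\cT(H(u))-U^*(u))^2$ over these points is $\lesssim n^{14/3}$. Each deviation is therefore $\lesssim n^{7/3}$. Both functions increase with $u$, and $U^*(\lambda u)\le\lambda^3U^*(u)$ for $\lambda\ge1$. With \eqref{eq:clock}, this gives $|\cT(H(\Theta_t))-U^*(u_t)|\lesssim n^{7/3}$.

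\emph{Step 4: restoring the weights.} By Lemma \ref{lem:bad} and \eqref{eq:codeg}, replacing $\xi_i^m$ by $\xi_i$ for $i\le T$ costs $\lesssim n^2(n/m)^p$. By \eqref{eq:degas} and \eqref{eq:codeg}, the terms of $U(u_t)$ with $k>T$ add up to at most
\[
C\sum_{k>T}k^{6\e}\sum_{i<k}(n^2/ik)^c\,n^2i^{c-1}k^{-c}\lesssim T^{6\e}n^2.
\]
By \eqref{eq:mu}, the errors in all four steps are $O(n^{5/2-\delta})$.
\end{proof}

\subsection{Linearization}

\begin{lemma}\label{lem:lin}
We have $A<\infty$, and for every $\e>0$, almost surely
\[
U(u_t)=An^3-n^2\int_0^\infty h'(z)\Delta(nz)\,dz+O(n^{2+\e}).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the counting measure of the points $\xi_i^{-\beta}/n$ with $\xi_i>0$. Let $\nu_0$ be $\kappa n$ times Lebesgue measure, and let $\bar\nu=\nu-\nu_0$. Then $\bar\nu(0,z)=\Delta(nz)$, and $\nu(0,z)\le Cnz$ by Proposition \ref{prop:count}(a). Put $K(x,y,z)=g(xy)g(xz)g(yz)$.

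The quantity $6U(u_t)$ differs from $\int K\,d\nu^{\otimes3}$ only by diagonal terms. For any $r\in(\beta,2)$, these add up to at most
\[
3\sum_{i,j}(1-e^{-u_t\xi_i\xi_j})^2\le3n^{2cr}M_r^2,
\]
which is $O(n^{2+\e})$ for $r$ close to $\beta$.

Let $g_0(x)=\min\{1,x^{-c}\}$. Then $K+|xy\,\partial_x\partial_yK|\le Cg_0(xy)g_0(xz)g_0(yz)$. Since $g_0$ is decreasing,
\[
\int g_0(xz)g_0(yz)\,(\nu+2\nu_0)(dz)\le Cn\int_0^\infty g_0(xz)(yz)^{-c}dz\le Cnx^{c-1}y^{-c}.
\]
Passing to the variables $xy$ and $x/y$, we see that
\[
I(\theta)=\iint_{x<y}g_0(xy)(xy)^\theta(x/y)^{c-1/2}\,\frac{dx\,dy}{xy}<\infty\qquad\text{for }0<\theta<c.
\]
The case $\theta=1/2$ shows that $A<\infty$. As $K$ is decreasing in each variable, it also shows that $K$ is integrable for $(\nu+\nu_0)^{\otimes3}$. By symmetry,
\[
\int K\,d\nu^{\otimes3}=6An^3+6n^2\int h\,d\bar\nu+\int K\,d\big(\bar\nu\otimes\bar\nu\otimes(\nu+2\nu_0)\big).
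\]
In the last term, write $K(x,y,z)$ as the integral of $\partial_x\partial_yK$ over $(x,\infty)\times(y,\infty)$ and apply Fubini's theorem. Since $|\Delta(nx)|\le C(nx)^{(1+\e)/2}$, this term is at most $Cn^{2+\e}I(\e/2)$ in absolute value. In the same way, $\int h\,d\bar\nu=-\int h'(z)\Delta(nz)\,dz$.
\end{proof}

We next need the behavior of $h$ at $0$ and $\infty$. With $\chi(v)=(1-e^{-v})/v$, a change of variables gives
\[
h(z)=z^{-p}\,\frac{\kappa^2}2\iint g(x)g(y)(xy)^{-c}\chi\big(z^{2c}(xy)^{-c}\big)\,dx\,dy.
\]
Also $\kappa\int g(x)x^{-c}dx=\kappa\beta|\Gamma(1-\beta)|=a\beta$, so replacing $\chi$ by $1$ gives $Bz^{-p}$. For $r\in[0,1]$ we have $\chi+|v\chi'|\le Cv^{-r}$ and $|1-\chi|+|v\chi'|\le Cv^r$. The resulting integrals converge for $r<2-\beta$ and $r<\beta-1$, respectively. Writing $h_1(z)=h(z)-Bz^{-p}$, we obtain, for all $z>0$,
\begin{equation}\label{eq:hbounds}
\begin{aligned}
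h(z)+|zh'(z)|&\le C_\theta z^{-\theta}&&\text{if }p\le\theta<2-p,\\
|h_1(z)|+|zh_1'(z)|&\le C_\theta z^{-\theta}&&\text{if }0<\theta\le p.
\end{aligned}
\end{equation}

Let $f=h$ if $p\le1/2$, and $f=h_1$ if $p>1/2$. Define
\[
L_n=-\int_0^\infty f'(z)\Delta(nz)\,dz,\qquad F(u,y)=-\int_0^\infty f'(z)\zeta(u/z,y)\,dz,
\]
\begin{equation}\label{eq:sigma}
\sigma^2=\begin{cases}A^{-2}\int_0^\infty\Ed F(u,Y)^2\,du,&p\neq1/2,\\[3pt]
(B/A)^2\Var\big(Y^{2/3}-\tfrac13\Gamma(\tfrac53)Y\big),&p=1/2.\end{cases}
\end{equation}
From here on, $(Y_s)$ is the sequence that belongs to $m=1$.

\begin{proposition}\label{prop:tri}
Almost surely,
\[
\cT(G_t)=An^3+B\,\Xi\,n^{2+p}+n^2L_n+O(n^{5/2-\delta}),
\]
and $L_n=O(n^{1/2+\e})$ for every $\e>0$. Moreover $0<\sigma^2<\infty$,
\begin{equation}\label{eq:Lsum}
L_n=\sum_{s\ge2}F(s/n,Y_s)+o_{\Pd}(n/v_t),
\end{equation}
and $v_tL_n/(An)\Rightarrow\mathcal N(0,\sigma^2)$.
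\end{proposition}

\begin{proof}
The expansion follows from Lemmas \ref{lem:U} and \ref{lem:lin} and from \eqref{eq:Xiint}. By \eqref{eq:hbounds}, the bound $|f(z)|+|zf'(z)|\le Cz^{-\theta}$ holds for $\theta\in[1/2,1/2+\delta]$. If $p\ne1/2$, it also holds for $\theta=1/2-\delta$. We take $\delta<1/6$. Proposition \ref{prop:count}(a) now gives $L_n=O(n^{1/2+\e})$. For the same values of $\theta$, \eqref{eq:zeta} gives
\begin{equation}\label{eq:Fbound}
\|F(u,Y)\|_3\le Cu^{-\theta}.
\end{equation}

The sum in \eqref{eq:Lsum} equals $-\int f'(z)W(nz)\,dz$. By Proposition \ref{prop:count}(b), it differs from $L_n$ by
\[
O_\Pd\Big(\int_0^\infty z^{-1-\theta}\min\{nz,(nz)^{1/4}\}\,dz\Big)=O_\Pd(n^\theta).
\]
Taking $\theta=1/2-\delta$ if $p\ne1/2$, and $\theta=1/2$ otherwise, proves \eqref{eq:Lsum}.

Suppose that $p\neq1/2$. The map $u\mapsto F(u,Y)$ is continuous in $L^2$. By \eqref{eq:Fbound} and dominated convergence, $\sigma^2<\infty$ and the sum has variance $(A^2\sigma^2+o(1))n$. The third absolute moments of its terms add up to $O(n^{3/2-3\delta})$, so Lyapunov's theorem applies.

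To see that $\sigma>0$, note that $F(u,y)$ is $f(uy^{-\beta})$ plus an affine function of $y$, and that $f(\infty)=0$. If $F(u,Y)=0$ almost surely for some $u$, then $f$ is a multiple of $z^{-c}$. Our bounds on $f$ then force $f=0$. This is false, since $h>0$ and $h(z)=o(z^{-p})$ as $z\to\infty$.

Suppose that $p=1/2$, so that $\beta=4/3$. Fubini's theorem gives $\frac12\int_0^\infty v^{-1/2}\psi(v)\,dv=\frac13\Gamma(\frac53)$. Put $Y^*=Y^{2/3}-\frac13\Gamma(\frac53)Y$. Writing $f=Bz^{-1/2}+h_1$ and using \eqref{eq:hbounds}, we get
\[
\|F(u,Y)-Bu^{-1/2}(Y^*-\Ed Y^*)\|_2\le Cu^{-1/4},\qquad\|F(u,Y)\|_2\le Cu^{-3/4}.
\]
Use the first bound for $s\le n$ and the second for $s>n$. The variance of the sum is then $B^2\Var(Y^*)\,n\log n+O(n)$. The third absolute moments add up to $O(n^{3/2})$, so Lyapunov's theorem applies again.
\end{proof}

\section{The largest clique}\label{sec:cliques}

We show that the fluctuations of the clique number are those of the number of limiting degrees above a deterministic threshold. The threshold is the analogue of the one in \cite{JLN}.

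\begin{proposition}\label{prop:clique}
We have $\omega(G_t)/(\kappa z_t)\to1$ in probability, and there are deterministic numbers $a_t$ such that
\[
\omega(G_t)=a_t+W(z_t)+o_\Pd(\sqrt{z_t}).
\]
\end{proposition}

In this section $m=1$, $z=z_t$, $\ell=\log n$ and $x_i=z^c\xi_i^1$, so that $u_t\xi_i^1\xi_j^1=\ell x_ix_j$. By Proposition \ref{prop:count}(a), for fixed $y>0$,
\begin{equation}\label{eq:xcount}
\#\{i:x_i>y\}=(y^{-\beta}+o(1))\kappa z.
\end{equation}
The set $V=\{i:x_i>\ell^{-1/2}\}=\{i:\xi_i^1>n^{-c}\}$ has $O(n)$ elements, and $\max V\lesssim n$ by \eqref{eq:degas}. Let $U_{ij}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $\cW$. Let $H_\lambda$ be the graph on $V$ that joins $i<j$ when $U_{ij}>n^{-\lambda x_ix_j}$. Finally, fix $r\in(1/2,c)$ and put $\eta=n^{-r}$.

\begin{lemma}\label{lem:sandwich}
There is a coupling under which, with high probability,
\[
\omega(H_{1-\eta})-\ell^2\le\omega(G_t)\le\omega(H_{1+\eta})+3\ell^2.
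\]
\end{lemma}

\begin{proof}
By \eqref{eq:couple} and Lemma \ref{lem:bad}, $|\omega(G_t)-\omega(G_t^1)|=O(\ell)$. By \eqref{eq:clock}, for large $t$ and all $j\in V$,
\[
\big(\tfrac\eta2u_t,(1-\tfrac\eta2)u_t\big]\subset(\Theta_j,\Theta_t]\subset\big(0,(1+\tfrac\eta2)u_t\big].
\]
Realize the vertex chosen by $j$ at birth as the first to ring among further independent Poisson processes $\Pi'_{ij}$, $i<j$, of rates $\xi_i^1\xi_j^1$. For $j\in V\setminus\{1\}$, the first ring comes after time $\eta u_t/2$ with conditional probability at most $\exp(-\xi_1^1n^{c-r}/2)$, and $\xi_1^1>0$.

With high probability, then, $G_t^1[V]$ contains every pair for which $\Pi_{ij}$ meets the left interval above. Apart from loops, it contains only pairs for which $\Pi_{ij}$ meets the right interval or $\Pi'_{ij}$ meets $(0,\eta u_t/2]$. Given $\cW$, these two bounding graphs have the joint law of $H_{1-\eta}$ and $H_{1+\eta}$.

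For $i,j\notin V$, the process $\Pi_{ij}$ meets $(0,2u_t]$ with probability at most $1-e^{-2}$. By a union bound, with high probability no $\lfloor\ell^2\rfloor$ vertices outside $V$ are pairwise joined by edge-steps. The edges made by vertex-steps form a tree, which is bipartite. So a clique of $G^1_t$ has at most $2\ell^2$ vertices outside $V$.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $\e\in(0,1/4)$ and let $\lambda=1\pm\eta$. With high probability, $\omega(H_\lambda)\ge(1-o(1))\kappa z$ and every maximum clique of $H_\lambda$ lies in $V_\e=\{i:x_i>1-\e\}$.
\end{lemma}

\begin{proof}
We condition on $\cW$. For fixed $y>1$, the expected number of non-edges inside $\{i:x_i>y\}$ is $O(n^{2-\lambda y^2})=o(z)$. Deleting one endpoint of each and letting $y\downarrow1$ proves the first claim.

Call $Q\subset V$ \textit{light} if $\sum_{i\in Q}n^{-\lambda(1+\e/2)x_i}\le1/4$. We first show that all nearly maximum cliques are light. Put $y=1+\e/4$. Except with probability $\sum_{k\ge1}|V|^{2k}e^{-k\ell^2}=o(1)$, every set $Q'\subset V$ with
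\begin{equation}\label{eq:heavy}
\sum_{i\in Q'}n^{-\lambda yx_i}\ge\ell^2
\end{equation}
has fewer than $|Q'|$ common neighbors $j$ with $x_j\le y$. Let $Q$ be a clique that is not light. Since $x_i>\ell^{-1/2}$ on $V$,
\[
\sum_{i\in Q}n^{-\lambda yx_i}\ge\tfrac14e^{\lambda\e\sqrt\ell/4}\ge\ell^3
\]
for large $t$. The $\lceil|Q|/\ell\rceil$ largest terms give a set $Q'\subset Q$ satisfying \eqref{eq:heavy}. Hence $|Q|\le2\lceil|Q|/\ell\rceil+\#\{i:x_i>y\}$, and so $|Q|\le(y^{-\beta}+o(1))\kappa z$. Thus, with high probability, every clique with at least $\omega(H_\lambda)-1$ vertices is light.

Now fix $v\in V\setminus V_\e$. Reveal the edges at $v$ and the edges among its neighbors, and choose a maximum clique $Q_v$ of its neighborhood. The number of non-neighbors $j$ of $v$ with $1+\e/2<x_j\le1+\e$ has mean at least $n^{\e^2-o(1)}$. So, with probability $1-o(1/n)$, we can form at least $n^{\e^2/2}$ disjoint pairs of them.

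The edges inside these pairs, and those between them and $Q_v$, have not been revealed. If $Q_v$ is light, each pair extends $Q_v$ to a larger clique with probability at least $1/3$, independently. A union bound over $v$ shows that, with high probability, $\omega(H_\lambda)\ge|Q_v|+2$ for every $v\in V\setminus V_\e$ with $Q_v$ light. If such a vertex $v\in V\setminus V_\e$ belonged to a maximum clique, then $|Q_v|=\omega(H_\lambda)-1$. So $Q_v$ would be light, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clique}]
The first claim follows from the two lemmas and \eqref{eq:xcount}. For the second, fix $\e>0$ with $2\e<r-1/2$. Below, $C$ does not depend on $\e$.

Given $\cW$, the expected number of pairs in $V_\e$ on which $H_{1-\eta}$ and $H_{1+\eta}$ differ is at most $C|V_\e|^2\eta\ell\,n^{-(1-\e)^2}=o(\sqrt z)$. The lemmas therefore give
\begin{equation}\label{eq:vc}
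\omega(G_t)=\omega(H_1[V_\e])+o_\Pd(\sqrt z)=|V_\e|-\vc(x)+o_\Pd(\sqrt z).
\end{equation}
Here $\vc(x)$ is the size of a smallest vertex cover of the \textit{conflict graph}. This graph has vertex set $\{i\le t:x_i>1-\e\}$ and joins $i<j$ when $U_{ij}\le n^{-x_ix_j}$. Deleting a vertex changes $\vc$ by at most one, and not at all if the vertex is isolated. Since $(1+2\e)(1-\e)\ge1+\e/2$, a vertex with $x_i>1+2\e$ is joined to any given vertex with probability at most $n^{-1-\e/2}$. It is thus isolated with conditional probability $1-O(n^{-\e/2})$.

We now replace the $x_s$ by independent variables. Put $y_s=(s/z)^c$. By \eqref{eq:tail}, the law of $x_s$ given $\cG_s$ has an atom $q$ at zero and the density
\[
w\longmapsto pb_sy_s\Big(1-\frac{b_sy_sw}{2s-1}\Big)_+^{2s-2}.
\]
The law of $Y/y_s$ has the same atom and the density $py_se^{-y_sw}$. On $\{|R_s|\le1\}$ the two densities differ by at most $C(|R_s|+1/s)y_se^{-y_sw/C}$. For $s=t,\dots,2$, couple the two laws maximally, conditionally on $\cG_s$ and using fresh randomness. This produces independent variables $\tilde x_s$ distributed as $Y/y_s$, which we take independent of the $U_{ij}$. Set $\tilde x_1=0$. For every interval $I\subset(3/4,\infty)$, integrating the difference of the densities gives
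\[
\Ed\,\#\{s\le t:x_s\ne\tilde x_s,\ \{x_s,\tilde x_s\}\cap I\neq\emptyset\}\le C+C\min\{|I|,1\}\sqrt z.
\]
The two conflict graphs coincide once all $s$ with $x_s\neq\tilde x_s$ are deleted. Apply the last bound with $I=(1-\e,1+2\e]$, and with $I=(1+2\e,\infty)$, where almost all vertices are isolated. We find that $|\vc(x)-\vc(\tilde x)|$ is at most $o_\Pd(\sqrt z)$ plus a variable of mean at most $C+C\e\sqrt z$.

The variable $\vc(\tilde x)$ is a function of the independent blocks $(\tilde x_s,(U_{is})_{i<s})$. Let $\vc_s$ be its value after deleting $s$, which does not depend on the $s$-th block. The Efron--Stein inequality gives
\[
\Var\vc(\tilde x)\le\sum_s\Ed(\vc(\tilde x)-\vc_s)^2\le\Ed\,\#\{\text{non-isolated vertices}\}\le C\e z+o(z).
\]

Finally, let $z'=(1-\e)^{-\beta}z$. Proposition \ref{prop:count}(b) gives $|V_\e|=\kappa z'+W(z')+o_\Pd(\sqrt z)$. By \eqref{eq:zeta},
\[
\frac1z\,\Ed(W(z')-W(z))^2\longrightarrow\int_0^\infty\Ed\big(\zeta((1-\e)^\beta u,Y)-\zeta(u,Y)\big)^2du,
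\]
and this limit tends to zero with $\e$. Inserting these estimates in \eqref{eq:vc}, we obtain deterministic numbers $a_{t,\e}$ such that, for each $\theta>0$,
\[
\lim_{\e\downarrow0}\limsup_{t\to\infty}\Pd\big(|\omega(G_t)-W(z)-a_{t,\e}|>\theta\sqrt z\big)=0.
\]
The proposition follows with $a_t$ a median of $\omega(G_t)-W(z)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Propositions \ref{prop:cherries} and \ref{prop:tri}, almost surely
\[
\frac{\tau(G_t)}{\widehat\tau_t}-1=(1+o(1))\frac{L_n}{An}+O(n^{-1/2-\delta}).
\]
The theorem follows from the last assertion of Proposition \ref{prop:tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The same propositions give, almost surely,
\begin{multline*}
\frac{t^\gamma\tau(G_t)}{\tau_\infty}=\Big(1+2^\alpha\frac BA\,\Xi\,t^{-2q^2/(4-2p)}+\frac{L_n}{An}+O(n^{-1/2-\delta})\Big)\\
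\times\Big(1+\Big(2^{1-\beta}a\frac{M_{1+\beta}}{M_2}+o(1)\Big)t^{-p^2/(4-2p)}\Big).
\end{multline*}
Here $L_n/n=O(t^{-q/(4-2p)+\e})$. For every $p$ we have $\min\{p^2,2q^2\}<q$, and $p^2\le2q^2$ exactly when $p\le p_*$. This proves the convergence to $\Lambda$.

If $p=2/3$, then $p\beta=1$ and the expression in \eqref{eq:Xi} is $\sum_{i\le s}\xi_i-2s^{p/2}$. So $\Xi=0$ by Lemma \ref{lem:deg}. In this case $p^2/(4-2p)=1/6$ and $t^{1/8}=2^{3/8}\sqrt n$, and the Gaussian limit follows from Proposition \ref{prop:tri}.

It remains to show that $\Lambda\neq0$ for $p\neq2/3$. This is clear for $p<p_*$, so let $p\ge p_*$. We use the absence of atoms in a time-dependent P\'olya urn, in the spirit of Pemantle \cite{P}.

Fix $i<j$. Condition on $G_j$ and on the whole process in which $i$ and $j$ are merged, and suppose that both are vertices and $\xi_i+\xi_j>0$. The evolution of the merged process does not depend on how $k_t=d_t(i)+d_t(j)$ is split. So, under the conditioning, each of the $k_{t+1}-k_t\le2$ new half-edges goes independently to $i$ with probability $Q_t=d_t(i)/k_t$. Thus $(Q_t)_{t\ge j}$ is a martingale with limit $Q=\xi_i/(\xi_i+\xi_j)$. Given also its past up to time $t$, the centered variable $X=Q-Q_t$ satisfies
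\[
\Ed X^2=Q_t(1-Q_t)\Big(1-\prod_{s\ge t}\Big(1-\frac{k_{s+1}-k_s}{k_{s+1}^2}\Big)\Big)\ge\frac{Q_t(1-Q_t)}{Ck_t},\qquad\Ed X^4\le\frac C{k_t^2}.
\]
The second bound follows from Azuma's inequality. By H\"older's inequality, $\Pd(X>0)$ and $\Pd(X<0)$ are both at least $(\Ed X^2)^2/(4\Ed X^4)$. Hence no atom of $Q$ has conditional mass above $1-Q_t^2(1-Q_t)^2/C$. By L\'evy's zero--one law, $Q$ has no atom in $(0,1)$.

Under the same conditioning, $\Lambda$ is a real analytic function of $Q\in(0,1)$. For $p>p_*$ it is a constant plus a positive multiple of $Q^{p\beta}+(1-Q)^{p\beta}$, which is not constant because $p\beta\ne1$. For $p=p_*$ there is a further term, which is $C^1$ on $[0,1]$. In that case $p\beta<1$, so the derivative of the sum is unbounded, and again the function is not constant. Its zeros are therefore countable, and
\[
\Pd(\Lambda=0,\ \xi_i>0,\ \xi_j>0)=0.
\]
By Proposition \ref{prop:count}(a), infinitely many $\xi_i$ are positive. A union over $i<j$ completes the proof.
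\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
By \eqref{eq:zeta} and Lyapunov's theorem, $W(z)/\sqrt z$ converges to a centered normal law of variance $\int_0^\infty\Ed\zeta(u,Y)^2du>0$. Since $pu^ce^{-u^c}=(2u\psi)'$, the covariance of $\one\{Y>u^c\}$ and $Y$ is $pqe^{-u^c}+(2u\psi)'$. Therefore
\[
\Ed\zeta(u,Y)^2=pe^{-u^c}-p^2e^{-2u^c}-2\psi\big(pqe^{-u^c}+(2u\psi)'\big)+p(2-p)\psi^2.
\]
Integration by parts gives $\int2\psi\,(2u\psi)'=2\int\psi^2$, and $2-p(2-p)=1+q^2$. So the limiting variance is $\kappa\varsigma^2$.

By Proposition \ref{prop:clique}, $(\omega(G_t)-a_t)/\sqrt{\kappa z_t}\Rightarrow\mathcal N(0,\varsigma^2)$ and $\med\omega(G_t)\sim\kappa z_t$. The limit law has the unique median $0$, so $\med\omega(G_t)=a_t+o(\sqrt{z_t})$.

For the joint convergence, recall that the two statistics are approximated by the sums $\sum_sF(s/n,Y_s)$ and $\sum_s\zeta(s/z_t,Y_s)$, each of which satisfies Lyapunov's condition. By \eqref{eq:zeta} and \eqref{eq:Fbound}, their covariance is at most
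\[
C\sum_s(n/s)^\theta\min\{1,z_t/s\}\le Cn^\theta z_t^{1-\theta}
\]
in absolute value, with $\theta=1/2-\delta$ if $p\ne1/2$ and $\theta=1/2$ otherwise. In both cases this is $o(\sqrt{z_t}\,n/v_t)$, so the correlation tends to zero. The Cram\'er--Wold device gives joint convergence to independent limits.
\end{proof}

\end{document}
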